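# Rings of invariants, the Langlands formula and perverse sheaves on finite quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite Coxeter group $W$ and coefficients of characteristic $0$, Kapranov, Schechtman, Schiffmann and Yuan showed that the algebra describing perverse sheaves on $W\backslash\mathfrak h$ is the ring of $W$-invariants in the algebra describing perverse sheaves on $\mathfrak h$. We find a necessary and sufficient condition for the same statement to hold for any finite group acting on an arrangement of complex subspaces or subtori. For complex reflection groups the condition is empty, so the statement holds over $\mathbb Z$. For well-generated groups we present both algebras by generators and relations indexed by noncrossing partitions. The main relation is an analog of the Langlands formula.

## 0. Introduction

### 0.1. Overview of results

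Let $W$ be a finite Coxeter group and $\mathfrak h$ its complexified reflection representation. Perverse sheaves on $\mathfrak h$, smooth along the mirror arrangement, are modules over the total algebra $A(\mathcal Q)$ of the double incidence category [KS1]. The main theorem of [KSSY, Th. 6.1.2] says that, over a field of characteristic $0$,
$$\operatorname{Perv}(W\backslash\mathfrak h)\simeq A(\mathcal Q)^W\text{-Mod}.\tag{0.1.1}$$
In [KSSY, §0.3] it is left open why invariant theory should govern perverse sheaves as it governs coherent ones. We explain this phenomenon and determine its range for arrangements.

Let a finite group $G$ act on a stratified variety $X$, with quotient $q:X\to Y$, and let $\mathbf k$ be the coefficient ring. Any description $\operatorname{Perv}(Y)\simeq B\text{-Mod}$ induces a description $\operatorname{Perv}(X)\simeq A\text{-Mod}$, an action of $G$ on $A$, and a homomorphism $B\to A^G$ for which $q_*$ is restriction of scalars. We say that *descent holds* if $B\to A^G$ is bijective. This does not depend on the chosen description.

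Suppose that $X$ is stratified by a $G$-stable arrangement of complex subspaces or subtori, whose flats include the components of all fixed loci. For a flat $L$, let $L^\#$ be the complement in $L$ of its flats of codimension one. Let $N(L)$ be the group of transformations of $L$ induced by $G$. Our main result is Theorem 3.1.1:

**Theorem A.** *Descent holds if and only if, for every flat $L$ and every $x\in L^\#$, the order of the stabilizer of $x$ in $N(L)$ is invertible in $\mathbf k$.*

For hyperplane arrangements these stabilizers are trivial. So the analog of (0.1.1) holds for **all complex reflection groups, over $\mathbb Z$ and over every field**. The statement with no hypothesis is false. For a linear group without reflections, stratified by fixed spaces, descent holds exactly when $|G|$ is invertible.

For arbitrary, possibly singular, varieties we prove Theorem 2.3.1:

**Theorem B.** *The kernel and cokernel of $B\to A^G$ are killed by $|G|$. After a suitable refinement of the stratification, descent holds for every $\mathbf k$.*

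### 0.2. The Langlands formula for complex reflection groups

The ring in (0.1.1) contains induction, restriction and braiding operators, which satisfy the Langlands formula. Their definition uses the faces of the Coxeter complex, which a complex reflection group does not have.

For a well-generated group we use noncrossing partitions instead. Our second main result, Theorem 5.1.1, gives complete presentations of $A$ and $A^W$. The central relation, on an object $v$ and for reflections $s,t$, is
$$\operatorname{Res}_s\operatorname{Ind}_t=\delta_{s,t}\operatorname{Id}-\delta_{s,\,vtv^{-1}}\,\tau_s-\operatorname{Ind}_{sts^{-1}}\operatorname{Res}_s .$$

### 0.3. Relation to other work and future directions

For Coxeter groups, $\operatorname{Perv}(W\backslash\mathfrak h)$ is also described by the mixed Bruhat sheaves of [KS2]. That description was recently rederived in [DHST] in a framework allowing general coefficients. It rests on the real structure of $\mathfrak h$.

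The proof in [KSSY] uses exactness of the functor of invariants. We work instead with standard filtrations of projective objects, as in [BGS]; see also [CW]. We obtain these filtrations from Beilinson's maximal extension [Bei], viewed as a tilting extension as in [BBM]. Corepresentability of Morse groups is familiar from Nadler's work and from [GPS].

Section 5 relies on Bessis' theory of the Lyashko–Looijenga map [Be]. The idea of cutting a disc along a ray comes from [GGM]. In rank two our relations are of the kind found by MacPherson and Vilonen [MV2] for plane curves. For real groups, the quadratic relations (2c) of §5.1 occur in the Koszul dual of the dual braid monoid algebra [JN].

Two problems are not settled here. We have no necessary and sufficient condition for general $G$-varieties, where Example 4.2.3 shows a further, global, obstruction. We also give no presentation for $G_{31}$ or for the seven exceptional groups of rank two that are not well-generated, although Theorem A applies to them.

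### 0.4. The structure of the paper

Section 1 fixes notation. Section 2 constructs the map $B\to A^G$ and proves Theorem B. Section 3 proves Theorem A. Section 4 contains examples and recovers (0.1.1). Section 5 treats well-generated groups. The Appendix collects facts about fibre functors.

## 1. Notations and conventions

- $\mathbf k$ is a commutative Noetherian ring of finite global dimension, such as a field or $\mathbb Z$.

- Varieties are complex and quasi-projective, with the classical topology. Sheaf operations are derived, and ${}^pf^*={}^pH^0f^*$, etc. [BBD].

- $G$ is a finite group acting on a variety $X$, and $q:X\to Y=G\backslash X$ is the quotient.

- $X$ carries a *$G$-stratification*. This is a finite algebraic Whitney stratification whose strata are connected and permuted by $G$, and along each stratum of which the stabilizer is constant. The strata of $Y$ are the images of those of $X$. Over each of them $q$ is an unramified covering.

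- $j_S$ is the embedding of a stratum $S$. The categories $D(X)$ and $D(Y)$ consist of bounded complexes whose cohomology is locally constant on strata. As in [KSSY], stalks need not be finitely generated. The gluing functors preserve $D(Y)$, because a local system on a stratum has a right resolution by direct images of local systems from $X$.

- $\operatorname{Perv}$ refers to the middle perversity. For a local system $\mathcal E$ on $S$ we put
$$\Delta_S\mathcal E={}^pj_{S!}(\mathcal E[\dim S]),\qquad \nabla_S\mathcal E={}^pj_{S*}(\mathcal E[\dim S]).$$

- For a closed union of strata $Z$, $F_Z$ is the largest quotient of a perverse sheaf $F$ supported on $Z$. If $F$ is projective, then $F_Z$ is projective in $\operatorname{Perv}(Z)$.

- If $S$ is open in $Z$ and $F\in\operatorname{Perv}(Z)$, then $F|_S$ denotes the local system $j_S^*F[-\dim S]$. The functors $\Delta_S$ and $\nabla_S$ are left and right adjoint to $F\mapsto F|_S$, and $\Delta_S(F|_S)\to F\to F_{Z\setminus S}\to0$ is exact.

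We use the t-exactness of finite direct images, of $j_!$ and $j_*$ for affine embeddings, of shifted nearby cycles $\psi_f[-1]$, and of Morse groups. For sheaves without finiteness conditions see [KaS, §10.3] and [Sch, Ch. 6].

## 2. The ring of invariants of a general quotient

### 2.1. The algebras $A$ and $B$

A *fibre functor* on $\operatorname{Perv}(Y)$ is a faithful exact functor $\omega=\operatorname{Hom}(P,-)$ to $\mathbf k$-modules which commutes with direct sums. One exists by §A.2. By Morita theory, it identifies $\operatorname{Perv}(Y)$ with modules over $B=\operatorname{End}(\omega)$.

The functor $q_*$ is exact and faithful, commutes with sums, and has the left adjoint ${}^pq^*$. So $\omega q_*$ is a fibre functor on $\operatorname{Perv}(X)$. Put $A=\operatorname{End}(\omega q_*)$. The identifications $q_*g_*=q_*$ define an action of $G$ on $A$, and $B$ maps to $A^G$.

Conversely, suppose we have equivalences with $A$-Mod and $A^G$-Mod which identify $q_*$ equivariantly with restriction of scalars. They arise in this way, with $\omega$ the forgetful functor.

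Let $T=q_*\,{}^pq^*$. This is a right exact functor with a $G$-action, and the unit of adjunction gives maps $\eta_F:F\to(TF)^G$. By the Yoneda lemma,
$$\bigl(B\to A^G\bigr)=\omega\bigl(\eta_P:P\to(TP)^G\bigr).\tag{2.1.1}$$
Thus $B\to A^G$ is bijective (resp. surjective) if and only if $\eta$ is an isomorphism (resp. epimorphism) on all finitely generated projectives. In particular, neither property depends on $\omega$.

### 2.2. Removing one stratum

Let $Z\subset Y$ be a closed union of strata, $S$ a stratum open in $Z$, and $P$ a projective object of $\operatorname{Perv}(Z)$. Put
$$\mathcal E=P|_S,\qquad P'=P_{Z\setminus S},\qquad \widetilde P={}^pq^*P.$$
The object $\widetilde P$ is projective in $\operatorname{Perv}(q^{-1}Z)$, since $q_*$ is exact. Let $S_i$ be the strata over $S$. Right exactness and base change give an exact sequence
$$T\Delta_S\mathcal E\to TP\to TP'\to0,\qquad T\Delta_S\mathcal E=q_*\bigoplus_i\Delta_{S_i}(q^*\mathcal E)=\Delta_S(q_*q^*\mathcal E).\tag{2.2.1}$$

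We say that a stratified variety *has standard filtrations* if $\Delta_S(P|_S)\to P$ is injective for all triples $(Z,S,P)$ of the above kind on it. Suppose $X$ has this property. Then
$$\text{the composite }\ \bigoplus_i\Delta_{S_i}(q^*\mathcal E)\to\widetilde P\to\bigoplus_i\widetilde P_{\overline{S_i}}\ \text{ is diagonal and injective.}\tag{2.2.2}$$
Indeed, the off-diagonal entries vanish by adjunction, and the diagonal ones are injective by hypothesis. So (2.2.1) is a short exact sequence in this case.

**Proposition 2.2.3.** *Suppose that $X$ has standard filtrations and that $\Delta_S$ is exact for every stratum $S$ of $Y$. Then descent holds, and $Y$ has standard filtrations.*

*Proof:* We show that $\eta_P$ is invertible, by induction on the number of strata in $Z$. The transformation $\eta$ maps the first of the following exact rows to the second:
$$\Delta_S\mathcal E\to P\to P'\to0,\qquad\qquad 0\to(T\Delta_S\mathcal E)^G\to(TP)^G\to(TP')^G.$$
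It is invertible on $P'$ by induction. It is invertible on $\Delta_S\mathcal E$ because $\mathcal E=(q_*q^*\mathcal E)^G$ and the exact functor $\Delta_S$ commutes with invariants. A diagram chase shows that $\eta_P$ is invertible and that $\Delta_S\mathcal E\to P$ is injective. ∎

### 2.3. Two sufficient conditions

**Theorem 2.3.1.** *(a) The kernel and cokernel of $B\to A^G$ are killed by $|G|$.*

*(b) If all strata of $Y$ are affine and have $\pi_2=0$, then descent holds for every $\mathbf k$. Every $G$-stratification has a refinement of this kind.*

*Proof:* (a) For any sheaf $\mathcal F$ on $Y$ we have $\mathcal F=(q_*q^*\mathcal F)^G$, as one sees on stalks. So $\sum_g g$ defines a transformation of exact functors $\operatorname{tr}:q_*q^*\to\operatorname{Id}$, with $\operatorname{tr}\circ\eta=|G|$ and $\eta\circ\operatorname{tr}=\sum_g g$. Pass to complexes, apply ${}^pH^0$, and use (2.1.1).

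(b) The functors $j_{S!}$ and $j_{S*}$ are t-exact, and the strata of $X$ also are affine with $\pi_2=0$. By Proposition 2.2.3 it suffices to show that $X$ has standard filtrations.

Let $Q$ be projective on a closed union of strata $Z\subset X$, and let $U\subset Z$ be a stratum. Put $K=j_U^*Q[-\dim U]$, a complex in degrees $\le0$. For an injective local system $\mathcal I$ on $U$ there is an exact sequence
$$\operatorname{Hom}(K,\mathcal I[1])\to\operatorname{Hom}(H^{-1}K,\mathcal I)\to\operatorname{Hom}(H^0K,\mathcal I[2]).$$
The first term is $\operatorname{Ext}^1(Q,\nabla_U\mathcal I)=0$. Since $\pi_2(U)=0$, the last term is an $\operatorname{Ext}^2$ over $\mathbf k[\pi_1U]$, and it vanishes too. Hence ${}^pH^{-1}j_U^*Q=0$.

We prove by induction on $Z$ both the required injectivity and the perversity of all $j_U^*Q$. Let $S$ be open in $Z$, let $i$ be the embedding of $Z\setminus S$, and let $J$ be the kernel of $\Delta_S(Q|_S)\to Q$. There is a triangle $J[1]\to i^*Q\to Q_{Z\setminus S}$. For $U\subset Z\setminus S$ it gives an exact sequence
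$${}^pH^{-2}j_U^*Q_{Z\setminus S}\to{}^pH^0j_U^*J\to{}^pH^{-1}j_U^*Q,$$
whose outer terms vanish. So no stratum is open in the support of $J$. Thus $J=0$ and $i^*Q=Q_{Z\setminus S}$, which completes the induction.

Finally, every smooth variety has a dense open subset which is affine and aspherical [SGA4, XI.3–4]. Construct a refinement by descending induction on dimension. At each step, shrink the new strata of $Y$ until the Whitney conditions hold in $X$ over them, and then shrink them to such subsets. ∎

## 3. Descent for arrangements

### 3.1. Statement of the result

An *arrangement* in a smooth connected variety $X$ is a finite set of closed smooth connected subvarieties, called *flats*, such that:

- $X$ is a flat, and so is every component of an intersection of flats;
- near each point, the flats through it are linear in suitable holomorphic coordinates.

It is a *$G$-arrangement* if $G$ permutes the flats and every component of every fixed locus $X^g$ is a flat.

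For a flat $L$, let $L^\circ$ be the complement in $L$ of all smaller flats. Let $L^\#\supset L^\circ$ be the complement of those having codimension one in $L$. The $L^\circ$ form a $G$-stratification, and we write $\Delta_L,\nabla_L$ for $\Delta_{L^\circ},\nabla_{L^\circ}$. Let $N(L)$ be the setwise stabilizer of $L$ modulo its pointwise stabilizer. It acts freely on $L^\circ$.

We call $L$ *tame* if $|N(L)_x|$ is invertible in $\mathbf k$ for all $x\in L^\#$. We call the arrangement *principal* if each $L\setminus L^\#$ is the zero set of a regular function on $L$. Arrangements of linear or affine subspaces, and of translated subtori in a torus, are principal.

**Theorem 3.1.1.** *For a principal $G$-arrangement the following are equivalent:*

*(i) descent holds;*

*(ii) $B\to A^G$ is surjective;*

*(iii) all flats are tame.*

Clearly (i) implies (ii). We prove (iii)⇒(i) in §§3.2–3.3 and (ii)⇒(iii) in §3.4.

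### 3.2. Standard filtrations

Let $L$ be a flat of dimension $d$, with embeddings $j:L^\#\to L$ and $i:L\setminus L^\#\to L$. Since $L^\#\setminus L^\circ$ has codimension at least $2$, a local system $\mathcal E$ on $L^\circ$ extends uniquely to $L^\#$. The $*$-restriction of $\mathcal E[d]$ to $L^\#\setminus L^\circ$ lies in ${}^pD^{\le-2}$, and the $!$-restriction lies in ${}^pD^{\ge2}$. As $j$ is affine, we get
$$\Delta_L\mathcal E=j_!\mathcal E[d],\qquad\nabla_L\mathcal E=j_*\mathcal E[d].\tag{3.2.1}$$

**Proposition 3.2.2.** *A principal arrangement has standard filtrations.*

*Proof:* Let $f$ be an equation of $L\setminus L^\#$, and put $\Psi=\psi_f(\mathcal E[d])$.

We first check that $\Psi$ is smooth along the strata. Near a point of a stratum $M^\circ$, write $L=M\times\mathbb C^m$ with all flats pulled back from linear subspaces of $\mathbb C^m$. Then $f=uf_0$, where $u$ is a unit and $f_0$ is a product of linear forms on $\mathbb C^m$. Since $u$ has a logarithm, $f$ and $f_0$ define the same infinite cyclic covering. So $\Psi$ is locally pulled back from $\mathbb C^m$.

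Define $\Xi$ by the triangle $\Xi\to j_*\mathcal E[d]\to i_*\Psi$. Since $\Psi[-1]$ is perverse, $\Xi$ is perverse and maps onto $\nabla_L\mathcal E$. The monodromy triangle $i^*j_*\mathcal E[d]\to\Psi\to\Psi$ shows that $i^*\Xi\simeq\Psi[-1]$ is perverse. Hence the canonical map $\Delta_L\mathcal E\to\Xi$ is injective.

Now let $L^\circ$ be open in $Z$, let $Q\in\operatorname{Perv}(Z)$ be projective, and take $\mathcal E=Q|_{L^\circ}$. The map $Q\to\nabla_L\mathcal E$ lifts to $\Xi$. The composite $\Delta_L\mathcal E\to Q\to\Xi$ is the identity on $L^\circ$, so it is the canonical injection. Therefore $\Delta_L\mathcal E\to Q$ is injective. ∎

### 3.3. Sufficiency

For a flat $L$ we write $N=N(L)$ and $S=q(L^\circ)=N\backslash L^\circ$. We factor $q|_L$ into finite maps
$$L\xrightarrow{\ r\ }N\backslash L\xrightarrow{\ \nu\ }Y.$$

**Lemma 3.3.1.** *If $L$ is tame, then $\Delta_S$ is exact.*

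*Proof:* The embedding $N\backslash L^\#\to N\backslash L$ is affine, and $\nu$ is finite. So it suffices to prove that ${}^pu_!$ is exact, where $u:S\to N\backslash L^\#$ is the embedding.

This is a local question. Near $r(x)$ we have a chart $\rho:U\to N_x\backslash U$, where $U\subset L^\#$ is a neighborhood of $x$. Since $|N_x|$ is invertible, $\mathcal E$ is a functorial direct summand of $\rho_*\rho^*\mathcal E$. By §3.2, ${}^pu_!(\rho_*\rho^*\mathcal E[d])$ is obtained by extending $\rho^*\mathcal E$ to a local system on $U$, shifting, and applying $\rho_*$. This is exact in $\mathcal E$, and a summand of an exact functor is exact. ∎

Together with Propositions 2.2.3 and 3.2.2, this proves (iii)⇒(i).

### 3.4. Necessity

We first show that surjectivity survives the removal of a tame stratum.

**Lemma 3.4.1.** *In the situation of §2.2, let $S=q(L^\circ)$ with $L$ tame. If $\eta_P$ is an epimorphism, then so is $\eta_{P'}$.*

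*Proof:* It suffices to show that $(TP)^G\to(TP')^G$ is onto. Apply a fibre functor $\omega$ to the short exact sequence (2.2.1). We need the injectivity of
$$H^1(G,\omega T\Delta_S\mathcal E)\to H^1(G,\omega TP).$$
Let $K$ and $K_0$ be the setwise and pointwise stabilizers of $L$. Put
$$U=\omega q_*\Delta_L(q^*\mathcal E),\qquad U'=\omega q_*\widetilde P_L.$$
By (2.2.2), $U\subset U'$. The group $K_0$ acts trivially on $U'$, because $\widetilde P_L$ is the perverse pullback of $P$ along $L\to Y$.

The $G$-module $\omega T\Delta_S\mathcal E$ is coinduced from the $K$-module $U$. By Shapiro's lemma and (2.2.2), it is enough to show that $H^1(K,U)\to H^1(K,U')$ is injective.

A class in the kernel restricts to zero in $\operatorname{Hom}(K_0,U)\subset\operatorname{Hom}(K_0,U')$. By inflation–restriction it comes from $H^1(N,U)$. Now $U=\omega\Delta_S(r_*r^*\mathcal E)$, the functor $\omega\Delta_S$ is exact, and the stalks of $r_*r^*\mathcal E$ are coinduced from the trivial subgroup of $N$. Hence $H^1(N,U)=0$. ∎

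Next we see what goes wrong at a flat which is not tame.

**Lemma 3.4.2.** *Let $L$ be a flat of dimension $d$ which is not tame. For some residue field $\kappa$ of $\mathbf k$, the perverse sheaf $r_*\kappa_L[d]$ has a simple subquotient $C$ whose support meets $N\backslash L^\#$ but not $S$.*

*Proof:* Choose $x\in L^\#$ and $\kappa=\mathbf k/\mathfrak m$ with $|N_x|=0$ in $\kappa$. Suppose that no such $C$ exists.

For a finite-dimensional $\kappa N$-module $E$, let $IC(E)$ be the intermediate extension to $N\backslash L$ of the corresponding local system on $S$. In particular $IC(\kappa N)=r_*\kappa_L[d]$.

The functor $IC$ preserves injections and surjections. Applied to a short exact sequence, it has middle homology supported off $S$. This homology is a subquotient of some $IC(\kappa N)^m$, because every $E$ embeds into a free module. By our supposition it vanishes near $r(x)$.

The functors $h^i(E)=H^{i-d}(IC(E))_{r(x)}$ therefore form long exact sequences. We have $h^0(E)=E^{N_x}$. Moreover, $h^i$ vanishes on free modules for $i>0$, and vanishes identically for $i>d$. Passing to successive syzygies gives $h^1=0$.

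So $E\mapsto E^{N_x}$ is exact, and the augmentation $(\kappa N)^{N_x}\to\kappa$ is onto. But its image is $|N_x|\kappa=0$. ∎

*End of the proof of Theorem 3.1.1.* Assume (ii), and let $L$ be a non-tame flat of maximal dimension $d$. Let $Z\subset Y$ be the union of the strata of dimension $\le d$.

Take $C$ as in Lemma 3.4.2 and a general point $z=r(x)$ of its support, so that $x\in L^\#$. Let $\mu$ be a Morse functor at $y=\nu(z)$, see §A.2. It is corepresented by a finitely generated projective $P$.

By (ii) and repeated use of Lemma 3.4.1, $\eta$ is an epimorphism on $P_Z$. Apply $\operatorname{Hom}(P_Z,-)$. We find that every $G$-invariant endomorphism of $\mu q_*$ on $\operatorname{Perv}(q^{-1}Z)$ comes from an endomorphism of $\mu$ on $\operatorname{Perv}(Z)$. We now construct one that does not.

Let $F\in\operatorname{Perv}(q^{-1}Z)$, and let $(x',L')$ lie in the $G$-orbit of the pair $(x,L)$. By (3.2.1), the composite
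$$\Delta_{L'}(F|_{L'^\circ})\to F\to\nabla_{L'}(F|_{L'^\circ})$$
is invertible near $x'$. It thus defines a natural idempotent of the germ of $F$ at $x'$.

The germ of $q_*F$ at $y$ is a direct sum over $q^{-1}(y)$. Summing our idempotents over the orbit of $(x,L)$ gives a $G$-invariant endomorphism of $\mu q_*$. Let it come from $b\in\operatorname{End}(\mu)$.

Likewise, $\mu\nu_*$ is a direct sum over $\nu^{-1}(y)$. Let $e_z$ be the projector onto the summand of $z$. By construction:

1. $b=e_z$ on $\mu\nu_*(r_*\kappa_L[d])$;
2. $b=0$ on $\mu\nu_*(r_*F)$ if $F$ is supported on $L\setminus L^\circ$.

The functor $\mu\nu_*$ is exact, so both equalities pass to subquotients. By (1), $b=e_z$ on $\mu\nu_*C$. The unit $C\to r_*\,{}^pr^*C$ is nonzero near $z$, hence injective. By (2), $b=0$ on $\mu\nu_*C$.

So $e_z$ vanishes on $\mu\nu_*C$. But near $z$ the sheaf $C$ is a nonzero shifted local system on a stratum, and the image of $e_z$ is its stalk. This contradiction proves the theorem. ∎

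## 4. Examples

### 4.1. Hyperplane arrangements

For a hyperplane arrangement $L^\#=L^\circ$, so all flats are tame. By Steinberg's theorem, the mirrors of a complex reflection group $W$ form a $W$-arrangement. Hence:

**Corollary 4.1.1.** *Descent holds, for every $\mathbf k$, for every $G$-arrangement of complex hyperplanes. In particular it holds for the mirror arrangement of every finite complex reflection group.* ∎

### 4.2. Failure of descent

**Example 4.2.1.** Let $G\subset GL(V)$ contain no reflections, and take as flats the fixed spaces of subgroups. Then $0\in V^\#=V$, so descent holds if and only if $|G|$ is invertible in $\mathbf k$. This applies to a Weyl group acting on $\mathfrak h\oplus\mathfrak h^*$. △

**Example 4.2.2.** Let $\mathfrak S_3$ act on the maximal torus of $PGL_3$, with the arrangement generated by the fixed loci. The only points off the mirrors with nontrivial stabilizer are two points with stabilizer $\mathbb Z/3$. Flats of dimension $\le1$ are always tame. So descent holds if and only if $3$ is invertible in $\mathbf k$. △

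**Example 4.2.3.** Principality cannot be dropped from Theorem 3.1.1. Stratify the total space of $\mathcal O_{\mathbb P^1}(-m)$ by the zero section and its complement. Perverse sheaves on it are diagrams $u:\Psi\rightleftarrows\Phi:v$ with $(1-uv)^m=1$ and $(1-vu)^m=1$, cf. [MV1]. Indeed, gluing two trivial charts requires the $m$th power of the monodromy to be the identity.

Let $G=\{1,g\}$ act on $X=\mathcal O(-1)$ by $\pm1$, so that $Y=\mathcal O(-2)$. Both flats are tame. Let $\mathbf k$ be a field of characteristic $2$ and $\omega=\Psi\oplus\Phi$. The relations on $Y$ are $(uv)^2=(vu)^2=0$, so $\dim B=8$.

On $X$ the relations are $uv=vu=0$, so all Hom spaces between indecomposable projectives are one-dimensional. The functor $\omega q_*$ has dimensions $3$ and $1$ on the two simple objects. Hence $\dim A=16$.

The sheaf on the zero section gives a $G$-invariant character $A\to\mathbf k$. So $1$ lies in the kernel of the square-zero operator $1+g$ on $A$, but not in its image. Therefore $\dim A^G>8$, and descent fails. △

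### 4.3. The P-Coxeter category

Let $G\subset GL(V_{\mathbb R})$, and consider a $G$-arrangement of hyperplanes in $V$ with real equations. Let $\mathbf k$ be a field and $i:V_{\mathbb R}\to V$ the embedding.

In this subsection only, we take as input [KS1, Th. 8.1], in the form without finiteness of stalks in which it is used in [KSSY, §§6.2–6.3]. It says that the sum over faces $\Omega(F)=\bigoplus_C(i^!F)_C$ is t-exact and identifies $\operatorname{Perv}(V)$ equivariantly with $A(\mathcal Q)$-Mod.

An element of $G$ preserving a face fixes a point of it, and so fixes the whole face. We can thus choose a $G$-stable set with one point in each face. Let $\bar i$ be the embedding of $G\backslash V_{\mathbb R}$ into $Y$. Let $\omega(F)$ be the sum of the stalks of $\bar i^{\,!}F$ at the images of the chosen points.

By base change $\omega q_*=\Omega$. By Lemmas A.3.1 and A.1.1, $\omega$ is exact and corepresentable. It is faithful because every stratum contains the image of a face. Corollary 4.1.1 now gives
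$$\operatorname{Perv}(G\backslash V)\simeq A(\mathcal Q)^G\text{-Mod}.$$
The equivalence (0.1.1) is the case of a Coxeter group in characteristic $0$.

## 5. The dual P-Coxeter category and perverse sheaves on $W\backslash V$

### 5.1. Statement of the result

Let $W\subset GL(V)$ be an irreducible complex reflection group which is *well-generated*, that is, generated by $n=\dim V$ reflections. We stratify $V$ by the mirror arrangement and put $Y=W\backslash V$.

Let $\ell$ be the length function with respect to all reflections. Write $v\le w$ if $\ell(v)+\ell(v^{-1}w)=\ell(w)$. Fix a Coxeter element $c$ as in [Be], and let $NC=\{w: w\le c\}$ be the set of noncrossing partitions.

A product is called *reduced* if it lies in $NC$ and the lengths of its factors add up. We write ${}^av=ava^{-1}$. The letters $s,t$ denote reflections.

The *dual P-Coxeter category* $\mathcal D$ is the $\mathbf k$-linear category with the following presentation.

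**(0)** Its objects are the elements of $NC$.

**(1)** For each reduced product $vt$ there are generators $\operatorname{Ind}_t:v\to vt$ and $\operatorname{Res}_t:vt\to v$. For each reduced product $av$ there is an invertible generator $\tau_a:v\to{}^av$.

**(2a)** (Braid relations) $\tau_1=\operatorname{Id}$, and $\tau_b\tau_a=\tau_{ba}$ on $v$ whenever $bav$ is reduced.

**(2b)** (Functoriality) If $avt$ is reduced, then $\tau_a\operatorname{Ind}_t=\operatorname{Ind}_{{}^at}\tau_a$ on $v$, and $\tau_a\operatorname{Res}_t=\operatorname{Res}_{{}^at}\tau_a$ on $vt$.

**(2c)** (Quadratic relations) If $vb$ is reduced and $\ell(b)=2$, then
$$\sum_{st=b}\operatorname{Ind}_t\operatorname{Ind}_s=0\ \text{ on }v,\qquad\sum_{st=b}\operatorname{Res}_s\operatorname{Res}_t=0\ \text{ on }vb.$$

**(2d)** (Langlands formula) If $vt$ is reduced and $s\le vt$, then on $v$
$$\operatorname{Res}_s\operatorname{Ind}_t+\operatorname{Ind}_{{}^st}\operatorname{Res}_s=\delta_{s,t}\operatorname{Id}-\delta_{s,{}^vt}\,\tau_s.$$
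The second term on the left is omitted unless $s\le v$.

Let $\operatorname{Br}$ be the groupoid defined by the $\tau_a$ and (2a). For $v\le w$, let $\Lambda(v,w)$ be the free $\mathbf k$-module on the reduced factorizations of $v^{-1}w$ into reflections, modulo the sums $\sum_{st=b}(\dots,s,t,\dots)$. By (2c), each $\lambda\in\Lambda(v,w)$ defines morphisms $\operatorname{Ind}_\lambda:v\to w$ and $\operatorname{Res}_\lambda:w\to v$.

Let $W_v$ be the pointwise stabilizer of $V^v$. Define $\widetilde{\mathcal D}$ by adjoining to each $\operatorname{End}(v)$ orthogonal idempotents $e_x$, for $x\in W/W_v$, with sum $\operatorname{Id}$. For $x'\in W/W_{vt}$ we impose
$$e_{x'}\operatorname{Ind}_t=\sum_{x\subset x'}\operatorname{Ind}_te_x,\qquad\operatorname{Res}_te_{x'}=\sum_{x\subset x'}e_x\operatorname{Res}_t,\qquad\tau_ae_x=e_{xa^{-1}}\tau_a.$$
The group $W$ acts on $\widetilde{\mathcal D}$ by $e_x\mapsto e_{gx}$, fixing the other generators.

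**Theorem 5.1.1.** *For every $\mathbf k$:*

*(a) $\operatorname{Perv}(W\backslash V)\simeq\operatorname{Fun}(\mathcal D,\mathbf k\text{-Mod})$.*

*(b) $\operatorname{Perv}(V)\simeq\operatorname{Fun}(\widetilde{\mathcal D},\mathbf k\text{-Mod})$, and $\mathcal D=\widetilde{\mathcal D}^W$.*

*(c) The map $\lambda'\otimes\beta\otimes\lambda\mapsto\operatorname{Ind}_{\lambda'}\beta\operatorname{Res}_\lambda$ is an isomorphism*
$$\bigoplus_{v\le w,\ v'\le w'}\Lambda(v',w')\otimes\mathbf k[\operatorname{Br}(v,v')]\otimes\Lambda(v,w)\longrightarrow\operatorname{Hom}_{\mathcal D}(w,w').$$

Here functors are $\mathbf k$-linear. By Corollary 4.1.1, $\widetilde{\mathcal D}^G$ then describes $\operatorname{Perv}(G\backslash V)$ for every subgroup $G\subset W$. This covers the groups $G(de,e,n)\subset G(de,1,n)$.

### 5.2. Labelled configurations

Identify $Y$ with $\mathbb C^n$ by basic invariants, the last one having the highest degree. The discriminant is monic of degree $n$ in the last coordinate. Let $LL(y)\in\operatorname{Sym}^n\mathbb C$ be its divisor of zeros on the line $z\mapsto y+(0,\dots,0,z)$.

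Restricting $q$ to this line gives a homomorphism $\rho_y:\pi_1(\mathbb C\setminus LL(y),i\infty)\to W$. Its value on a fixed loop is locally constant in $y$. The *label* of a point of $LL(y)$ is the value of $\rho_y$ on the counterclockwise loop around it reached vertically from above. If real parts coincide, we tilt the vertical direction slightly.

We use the following results of Bessis [Be, §§5–7]; see also [Do], which repairs the proof of the first.

**(L1)** The morphism $LL$ is finite.

**(L2)** Consider a configuration with multiplicities $n_1,\dots,n_m$ from left to right. Reading the labels identifies the fibre of $LL$ over it with the set of factorizations $c=w_1\cdots w_m$ with $\ell(w_i)=n_i$.

**(L3)** Let $w$ be the label of $0$, with $w=1$ if $0\notin LL(y)$. Then $y$ lies in the stratum $S_w=q((V^w)^\circ)$, which has codimension $\ell(w)$.

These facts determine the topology of $Y$. We have $y_k\to y$ if and only if $LL(y_k)\to LL(y)$ and $\rho_{y_k}$ eventually agrees with $\rho_y$ on each loop avoiding $LL(y)$. Indeed, every subsequence has a limit point by (L1), and it equals $y$ by (L2).

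Consequently, a continuous family of motions in which points may merge but never split lifts to a homotopy in $Y$. To see continuity, carry a loop backwards along one motion; the same family of loops serves for all nearby motions.

Labels multiply when points merge. A point passing above another keeps its label and conjugates the other label, so that their product is preserved. If no point enters $0$, the paths stay within strata. The homotopy then identifies the pullbacks of any $F\in D(Y)$ at its two ends [KaS, §2.7].

Let $y_v$ be the configuration with label $v$ at $0$ and all other points at $2$. For reduced $av$, take the configuration with labels $a,\ v,\ (av)^{-1}c$ at $-2,0,2$. Let its first point run clockwise through the circle $|z|=2$, from $2$ to $2$. This gives a path $\tau_a$ from $y_v$ to $y_{{}^av}$.

**Proposition 5.2.1.** *These paths identify $\operatorname{Br}$ with the fundamental groupoid of the disjoint union of the strata, with base points $y_v$. Every stratum contains a base point.*

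*Proof:* Push the nonzero points radially to $|z|=2$. This retracts each stratum onto a cell complex. An $m$-cell is a simplex of labelled configurations with $m$ distinct points on the circle minus $2$. The vertices are the $y_v$, and the edges are the $\tau_a$ with $a\ne1$.

For a $2$-cell, place the two moving points in the upper left quadrant. The first three labels form a reduced product $bav$. The faces of the cell are $\tau_a$ on $v$, $\tau_b$ on ${}^av$, and $\tau_{ba}$ on $v$. ∎

### 5.3. The functors $E_w$

Let $\mathbb D$ be the open unit disc. Divide its closure into four cells: the ray $R=[0,1)$, the point $1$, the open boundary arc, and the slit disc $\mathbb D\setminus R$. Give them weights $1,0,1,2$ respectively.

For $\Sigma\subset\overline{\mathbb D}$ and $w\in NC$, let $\Sigma_w\subset Y$ be the set of configurations with $\ell(w)$ points in $\Sigma$, of total label $w$, and all other points at $2$. Points are counted with multiplicity. Define
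$$E_w(F)=R\Gamma_c(R_w,F)[\ell(w)-n].$$

A *layer* of $\overline{\mathbb D}_w$ is a locus with a prescribed number of points in each cell. Total weight gives a filtration by closed unions of layers.

On a layer we define the *transport* as follows. Push the points not on $R$ radially to the unit circle, turn them clockwise to $1$, and slide them to $2$. The result lies in some $R_v$ with $v\le w$.

By §5.2, the part of the layer lying over $R_v$ is a product $R_v\times M$, where $M$ records the points off the ray. On this product, $F$ is pulled back from $R_v$.

Suppose that the $m=\ell(w)-\ell(v)$ points of $\overline{\mathbb D}$ off the ray all lie in the slit disc. Then
$$R\Gamma_c(M,\mathbb Z)=\mathbb Z[-2m],\tag{5.3.1}$$
with the generator given by the complex orientation. To see this, allow the points at $2$ to spread in a small disc. This gives an open subset $M\times M'$ of the manifold $S_v$, which is contractible by merging points. By the Künneth formula, $R\Gamma_c(M,\mathbb Z)$ and $R\Gamma_c(M',\mathbb Z)$ are shifts of $\mathbb Z$. The dimensions of the complex spaces $M$ and $M'$ force the degrees.

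**Proposition 5.3.2.** *The functors $E_w$ are t-exact. For perverse $F$, the stalks at $y_w$ of $j_{S_w}^*F$ and $j_{S_w}^!F$ are computed, up to shift, by complexes*
$$\cdots\to\bigoplus_uE_u\to\bigoplus_vE_v\to E_w\qquad\text{and}\qquad E_w\to\bigoplus_vE_v\to\bigoplus_uE_u\to\cdots$$
*respectively. Here $v,u,\ldots\le w$ have lengths $\ell(w)-1,\ \ell(w)-2,\dots$*

*Proof:* Under scaling, $[0,1]_w$ is a closed cone and $\mathbb D_w$ is an open cone with vertex $y_w$. The complex $F$ is constant along their open rays. Spreading the points at $2$ shows that $\mathbb D_w$ is a transversal slice to $S_w$. So $R\Gamma_c$ of these two spaces gives the two stalks.

Shift both by $[\ell(w)-n]$. The first is filtered by the $E_v[\ell(w)-\ell(v)]$ for $v\le w$, with $E_w$ as the subobject. By (5.3.1), the second is filtered by the $E_v[\ell(v)-\ell(w)]$, with $E_w$ as the quotient.

By induction on $\ell(w)$, the first filtration shows that $E_w$ is right t-exact, and the second that it is left t-exact. The connecting maps then give the complexes. ∎

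For $w=vt$, define $\operatorname{Ind}_t:E_v\to E_w$ and $\operatorname{Res}_t:E_w\to E_v$ as components of the differentials above. Define $\tau_a:E_v\to E_{{}^av}$ by performing the motion $\tau_a$ with an arbitrary configuration on the ray.

If $S_v$ is open in the support of $F$, then $R_v$ meets the support only in $y_v$. In that case $E_v(F)$ is the stalk of $F|_{S_v}$, and $\tau_a$ is parallel transport. Together with Lemma A.1.1, this shows that $E=\bigoplus_wE_w$ is a fibre functor.

### 5.4. The relations

**Proposition 5.4.1.** *After possibly changing the sign of all $\operatorname{Res}_t$, the transformations above satisfy (2a)–(2d).*

*Proof:* The $2$-cells of Proposition 5.2.1 give (2a). The motion $\tau_a$ carries $\overline{\mathbb D}_w$ to $\overline{\mathbb D}_{{}^aw}$ and conjugates the labels in the disc by $a$. It preserves layers and commutes with transport. This gives (2b).

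In a connecting map between layers of consecutive weights, only one point changes its cell. The other points off the ray do not affect this map:

- Those at $1$ can be slid to $2$ beforehand. In the first complex, this means restricting to a closed copy of $[0,1]_{vt}$ in $[0,1]_w$.
- For those in the slit disc, the orientation class is the extension by zero of a product of classes on small discs away from the ray. Connecting maps commute with extension by zero, so these points can be sent to $2$ as well.

The classes of all these points have even degree, so no signs arise. Hence all differentials in Proposition 5.3.2 are $\sum\operatorname{Ind}_t$, respectively $\sum\operatorname{Res}_t$. Their squares vanish, which is (2c).

For (2d), put $w=vt$ and use the weight filtration of $\overline{\mathbb D}_w$. Start from the piece with label $v$ on the ray and $t$ at $1$. End at the piece with one point in the slit disc and transport in $R_{ws^{-1}}$. The composite of the two connecting maps is zero. It is a sum over three intermediate layers.

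*All points are on the ray.* This contributes $\operatorname{Res}_s\operatorname{Ind}_t$.

*One point is at $1$ and one is in the slit disc.* Place the latter above the right end of the ray. The labels are $u,s',t$ with $v=us'$. When the slit point passes above $1$ on its way to $2$, they become $u,{}^{s'}t,s'$. So $s'=s$, and the contribution is $\operatorname{Ind}_{{}^st}\operatorname{Res}_s$. It occurs only if $s\le v$.

*One point is on the arc.* Write $w=sv'$. The piece bounding our final piece is $R_{v'}\times\text{arc}$, swept out by the motion $\tau_s$ along the unit circle. Its lower end has ray label $v'$, and its upper end has ray label ${}^sv'=ws^{-1}$. Transport goes to the upper end. So the upper end contributes $\operatorname{Id}$ and the lower end contributes $\tau_s$, with opposite signs. The upper end is our starting piece exactly when $s=t$, and the lower end exactly when $s={}^vt$.

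In this last contribution both connecting maps act on the second factor of a product, so the two Koszul signs cancel. The remaining sign depends only on the orientation conventions in the plane. We absorb it into $\operatorname{Res}$. ∎

### 5.5. Proof of Theorem 5.1.1

The relations (2b) move $\tau_a^{\pm1}$ to the right of an induction and to the left of a restriction. The relation (2d) moves a restriction to the right of an induction. Hence the map in (c) is onto.

To prove (a) and (c), it now suffices to show that its composite with $\operatorname{Hom}_{\mathcal D}(w,w')\to\operatorname{Hom}(E_w,E_{w'})$ is bijective.

Let $\mathcal E$ be a local system on a stratum $S$. Since $S$ is affine, $j_{S'}^*\Delta_S\mathcal E$ and $j_{S'}^!\nabla_S\mathcal E$ vanish for all strata $S'\ne S$. For $\ell(w)>\operatorname{codim}S$, Proposition 5.3.2 therefore presents $E_w(\Delta_S\mathcal E)$ as a cokernel and $E_w(\nabla_S\mathcal E)$ as a kernel.

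These presentations reproduce the defining relations of $\Lambda$. By induction on $\ell(w)$, the operators $\operatorname{Ind}$ and $\operatorname{Res}$ give isomorphisms
$$\bigoplus_v\Lambda(v,w)\otimes\mathcal E_{y_v}\xrightarrow{\sim}E_w(\Delta_S\mathcal E),\qquad E_w(\nabla_S\mathcal E)\xrightarrow{\sim}\bigoplus_v\operatorname{Hom}(\Lambda(v,w),\mathcal E_{y_v}).\tag{5.5.1}$$
The sums are over $v\le w$ with $S_v=S$.

Let $P$ corepresent $E_w$, with universal element $p\in E_w(P)$. Then $\operatorname{Hom}(E_w,E_{w'})=E_{w'}(P)$. Remove open strata one at a time. By Proposition 2.2.3, the kernel of $P_Z\to P_{Z\setminus S}$ is $\Delta_S\mathcal E_S$, where $\mathcal E_S=P_Z|_S$.

We have $\operatorname{Hom}(\mathcal E_S,\mathcal E)=E_w(\nabla_S\mathcal E)$. So the second isomorphism in (5.5.1) and Proposition 5.2.1 give
$$\bigoplus_v\mathbf k[\operatorname{Br}(v,v')]\otimes\Lambda(v,w)\xrightarrow{\sim}(\mathcal E_S)_{y_{v'}},\qquad\beta\otimes\lambda\mapsto\beta\operatorname{Res}_\lambda p.$$

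The summands in (c) with $S_v=S$ act by zero on sheaves supported on $Z\setminus S$. By the first isomorphism in (5.5.1), they map bijectively onto $E_{w'}(\Delta_S\mathcal E_S)$. Our map is thus bijective on the graded pieces of a finite filtration. This proves (a) and (c).

For (b), lifting the vertical path from $i\infty$ to $0$ identifies $q^{-1}(y_w)$ with $W/W_w$. The preimage of the cone $\overline{\mathbb D}_w$ is a disjoint union of cones indexed by this set. This gives idempotents $e_x$ of $E_wq_*$.

Connecting maps respect the decomposition into cones, and the lift of $\tau_a$ sends $x$ to $xa^{-1}$. So the relations of $\widetilde{\mathcal D}$ hold.

These relations move the $e_x$ to the middle of any monomial. Thus the morphisms $\operatorname{Ind}_{\lambda'}\beta e_x\operatorname{Res}_\lambda$ span $\widetilde{\mathcal D}$. The pairs $(\beta,x)$ are exactly the morphisms in the fundamental groupoids of the coverings $q^{-1}(S)$.

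The functor $q_*$ commutes with $\Delta$ and $\nabla$, so (5.5.1) applies to local systems on $q^{-1}(S)$. Also, $V$ has standard filtrations by Proposition 3.2.2. The preceding argument therefore identifies the total algebra of $\widetilde{\mathcal D}$ with $A=\operatorname{End}(Eq_*)$. Finally, $\mathcal D=\widetilde{\mathcal D}^W$ by Corollary 4.1.1. ∎

## Appendix A. Fibre functors

### A.1. Corepresentability

Take a finite semialgebraic triangulation of a compactification of $Y$, compatible with the strata. Let $K_0$ be a bounded complex on $Y$ whose cohomology is constant and finitely generated on each open simplex.

For a fine enough triangulation, the functors $R\operatorname{Hom}(K_0,-)$ on $D(Y)$ include the cohomology of any given compact semialgebraic pair. They also include stalks of cohomology with support in a closed semialgebraic set.

**Lemma A.1.1.** *If $\omega=R\operatorname{Hom}(K_0,-)$ is t-exact, then on $\operatorname{Perv}(Y)$ it is corepresentable and commutes with direct sums.*

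*Proof:* Complexes constructible for the triangulation form the derived category of representations of the finite poset of simplices [KaS, §8.1]. In it $K_0$ is a perfect complex, so $\omega$ commutes with sums. The same holds for the stalks of $j_S^*$ and $j_S^!$, so $\operatorname{Perv}(Y)$ is closed under sums.

Smoothness along the strata means that the generization maps within each stratum are invertible. This is right orthogonality to finitely many perfect complexes. By Bousfield localization, the inclusion of unbounded smooth complexes has a left adjoint. That adjoint is right t-exact for the ordinary t-structure.

Apply it to $K_0$ and truncate to degrees $\ge-\dim Y$. We get $K\in D(Y)$ with $\operatorname{Hom}(K,F)=H^0\omega(F)$ for all $F\in{}^pD^{\ge0}$. This vanishes on ${}^pD^{\ge1}$, so $K\in{}^pD^{\le0}$. Hence ${}^pH^0K$ corepresents $\omega$. ∎

### A.2. Morse functors

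Choose a Whitney refinement of the stratification of $Y$, and a point $y$ in one of its strata $U$. A *Morse functor* at $y$ is the suitably shifted normal Morse group for a generic covector [Sch, Chs. 5–6]. It has the following properties:

- It is t-exact and is given by the cohomology of a compact semialgebraic pair.
- It is an additive functor of the germ at $y$.
- On a germ of the form $\mathcal E[\dim U]$, with $\mathcal E$ a local system on $U$, its value is $\mathcal E_y$.

By Lemma A.1.1, a sum of Morse functors, one for each $U$, is a fibre functor.

### A.3. A test for exactness

**Lemma A.3.1.** *Let $\omega:D(Y)\to D^b(\mathbf k)$ be a triangulated functor of finite amplitude. If $\omega q_*$ is t-exact, then so is $\omega$.*

*Proof:* Fix a stratum $S$. Let $m$ be the largest degree in which $\omega(j_{S!}\mathcal E[\dim S])$ has cohomology for some local system $\mathcal E$. The surjection $q_*q^*\mathcal E\to\mathcal E$ induces a surjection in degree $m$, so $m\le0$.

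The objects $j_{S!}\mathcal E[\dim S]$ generate ${}^pD^{\le0}$ under extensions and positive shifts. Hence $\omega$ is right t-exact. Left t-exactness follows in the same way from $j_{S*}$ and the injection $\mathcal E\to q_*q^*\mathcal E$. ∎
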